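\documentclass{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\Ac{\mathcal{A}}
\def\Nc{\mathcal{N}}
\def\Vc{\mathcal{V}}
\def\bfe{\mathbf{e}}
\def\diag{{\rm diag}}

\begin{document}
\title{Separation of the scalar glueball towers in the Klebanov-Strassler theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holography predicts seven towers of singlet $0^{++}$ glueballs in the Klebanov-Strassler theory. Because of their mixing, the masses are known as a single numerical list, which has been divided into towers with the help of quadratic fits. We separate the towers analytically. One of them obeys an equation of its own, and the other six are the positive and negative eigenvalues of a three-component system. We derive the mass of the $n$-th state of each tower at large $n$, together with the exact count of levels. In four towers the masses contain an oscillating term, proportional to $\sin(4\sqrt{2\ln n}+{\rm const})/\sqrt{\ln n}$, which no quadratic fit can reproduce. We also obtain an upper bound on the lightest mass, which excludes a proposed revision of the scalar spectrum.
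\\
~
\\
PACS number(s): 04.65.+e, 11.25.Tq, 12.39.Mk
\end{abstract}

\section{Introduction}

There are few confining gauge theories whose bound states can be studied by a controlled calculation. The $\Nc=1$ theory of Klebanov and Strassler (KS)~\cite{KS} is one of them: its glueballs of low spin are the normal modes of a smooth supergravity solution. Gordeli and Melnikov~\cite{GM13} collected the spectrum of the $SU(2)\times SU(2)$-singlet modes and used it as a model for supersymmetric Yang-Mills theory. The scalar sector was left unresolved in that work. Neither its individual towers nor the operators associated with them could be identified.

The $0^{++}$ masses were computed by Berg, Haack and M\"uck~\cite{BHM1,BHM2} from seven coupled equations and were confirmed in~\cite{Elander}. One tower was recognized through its numerical degeneracy with a $1^{++}$ tower~\cite{GM09}. The other six should be degenerate with the pseudoscalars, but the calculation of~\cite{MR} matched only four of them, and it was suggested that the scalar masses may need to be corrected~\cite{RF}. The later survey~\cite{DM22} separates the six towers by quadratic fits and notes the absence of a method to do so from first principles. Recent work continues to treat the scalar fluctuations numerically~\cite{anti}.

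In this note we give such a method. We reduce the seven equations exactly to one equation~(\ref{vector}) and a three-component system~(\ref{pencil}), in which the mass appears with a sign. Our main result is the set of formulas~(\ref{tI})--(\ref{tV}) for the seven towers. The same system gives the bound~(\ref{bound}) on the lightest state.

Several ingredients come from earlier work. Supersymmetric quantum mechanics was applied to the KS graviton multiplet in~\cite{DM07}. Conjugate variables are known to simplify the KS equations at zero momentum~\cite{BG,BGH}. The search for a first order equation was guided by the $\Nc=1$ description of 5d hypermultiplets~\cite{AGW} and by the supersymmetric truncation of~\cite{HLS}. The WKB method was applied to the minimally coupled scalar in~\cite{Krasnitz}.

\section{Klebanov-Strassler theory}

\paragraph{Sigma model} The singlet $0^{++}$ modes are described by 5d gravity coupled to seven scalars $\phi=(p,x,y,\Phi,f,k,F)$~\cite{PT,BHM1}. We use the variables of~\cite{BGH}, with their $2P$ set to one and the signs of $f$ and $k$ reversed. Six of the scalars form three pairs $(a_j,s_j)$,
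\begin{equation}
a=(f,k,F)\,,\qquad s=(\e^{x+y+\Phi/2},\,\e^{x-y+\Phi/2},\,\e^{x-\Phi/2})\,.
\end{equation}
In the space labeled by $j=1,2,3$ we will also use the orthonormal basis
\begin{equation}
\label{basis}
\bfe_\Phi=\big(\tfrac12,\tfrac12,-\tfrac1{\sqrt2}\big)\,,\quad
\bfe_x=\big(\tfrac12,\tfrac12,\tfrac1{\sqrt2}\big)\,,\quad
\bfe_y=\big(\tfrac1{\sqrt2},-\tfrac1{\sqrt2},0\big)\,.
\end{equation}
If $n_j$ are the components of $\bfe_x$, then $x=\sum n_j^2\ln s_j$. The sigma model metric and the superpotential become
\begin{gather}
G=6\,\d p^2+\sum_j n_j^2\,\frac{\d a_j^2+\d s_j^2}{s_j^2}\,,\qquad
W=-\frac12\,\e^{-2p-2x}+\frac14\,\e^{4p-2x}\,U\,,\\
U=\ell-s_3(s_1+s_2)\,,\qquad \ell=f+F(k-f)\,.
\end{gather}
The target space is thus a line times three hyperbolic planes.

\paragraph{Gravity solution} The 5d metric is $\e^{-8p}\d\tau^2+\e^{2A}\d x_\mu\d x^\mu$. With a prime for $\d/\d\tau$, the background obeys $\phi'=\e^{-4p}\nabla W$ and $A'=-\frac23\e^{-4p}W$. Define
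\begin{equation}
c=\coth\tau\,,\quad t=\tanh\frac\tau2\,,\quad b=\tau c-1\,,\quad K^3=\frac{b'}{\sinh\tau}\,,
\end{equation}
and note that $b''=2b/\sinh^2\tau=2(1-cb')$. The KS solution has $\Phi=0$, $\e^y=t$ and
\begin{gather}
f=\frac{bt}2\,,\quad k=\frac b{2t}\,,\quad F=\frac12-\frac{\tau}{2\sinh\tau}\,,\quad \ell=\frac{bb'}2\,,\quad
I=\int_\tau^\infty\frac{2^{4/3}\ell\,\d\tau}{K^2\sinh^2\tau}\,,\\
E\equiv\e^x=2^{-2/3}I^{1/2}K\sinh\tau\,,\qquad v\equiv\frac12\e^{-6p-2x}=\frac1{3b'}\,,\\
\Sigma\equiv\frac32A'=\frac12\Big(\frac{E'}E+c\Big)\,,\qquad \rho\equiv\e^{-A-4p}=\frac{I^{1/2}}K\,.
\end{gather}
The last relation fixes the unit of mass to be that of~\cite{GM13}. The values of $m^2$ in~\cite{BHM2,RF} are ours multiplied by $\rho(0)^2=0.9409$.

The fluxes will enter through $\xi_j=a_j'/s_j$, for which
\begin{equation}
\label{xi}
E\xi=\Big(t(1-F),\ \frac Ft,\ \frac b{2\sinh\tau}\Big)\,,\qquad
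\xi_1-\xi_2=2\xi_3\,,\qquad \xi_1+\xi_2=\frac{b'}E\,.
\end{equation}
At small $\tau$ one has $E\propto\tau$, $\Sigma\simeq1/\tau$ and $v\simeq1/(2\tau)$, while $\rho$ and $\xi_j$ are finite. At large $\tau$, up to exponentially small relative corrections,
\begin{equation}
\label{UV}
E^2=\tfrac38\big(\tau-\tfrac14\big)\,,\qquad \rho^2=\tfrac32\big(\tau-\tfrac14\big)\e^{-2\tau/3}\,,\qquad v=\tfrac13\,.
\end{equation}
Since $W=-\e^{4p}\Sigma$ increases along the flow and is negative at large $\tau$, the function $\Sigma$ is positive everywhere. The conformal coordinate $z=\int_0^\tau\rho\,\d\tau$ has a finite range, which we denote by $L$.

\section{Gravity fields and scalar fluctuations}

\paragraph{Particle spectrum} The gauge invariant fluctuations form a vector $\mathfrak a$ tangent to the target space. For a mode of mass $m$, equation (2.5) of~\cite{BHM2} reads
\begin{equation}
\label{BHM}
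\big(\e^{4p}D+N-\tfrac83W\big)\big(\e^{4p}D-N\big)\mathfrak a+m^2\e^{-2A}\mathfrak a=0\,,
\end{equation}
where $N=\nabla\nabla W-\nabla W\otimes\nabla W/W$ and $D$ is the covariant $\tau$-derivative along the background. A glueball is a solution with $|\mathfrak a|$ finite at $\tau=0$ that belongs to the seven-dimensional space of subdominant solutions at infinity. For $m\neq0$ we put $\alpha=\e^{3A/2}\mathfrak a$ and write~(\ref{BHM}) as
\begin{equation}
\label{first}
(D-\Nc)\alpha=m\rho\,\beta\,,\qquad (D+\Nc)\beta=-m\rho\,\alpha\,,\qquad \Nc=\e^{-4p}N+\Sigma\,.
\end{equation}

\paragraph{Mass matrix} We use the orthonormal frame $(n_j\d a_j/s_j,\ n_j\d s_j/s_j,\ \sqrt6\,\d p)$ and label its three blocks by $a$, $s$ and $p$. The operator $\nabla$ acts on the $a$ and $s$ blocks in this paragraph. From $\nabla\nabla s_j=(\d s_j^2-\d a_j^2)/s_j$ and $\nabla\nabla a_j=2\,\d a_j\d s_j/s_j$ one finds
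\begin{gather}
D=\partial_\tau+\begin{pmatrix}0&-\Xi\\ \Xi&0\end{pmatrix},\qquad
\nabla x=\begin{pmatrix}0\\ \bfe_x\end{pmatrix},\qquad
\nabla\nabla x=-\begin{pmatrix}1&0\\0&0\end{pmatrix},\\
X\equiv\frac{\nabla U}{4E^2}=\begin{pmatrix}\Xi\,\bfe_x\\ -\frac12H\bfe_x\end{pmatrix},\qquad
\frac{\nabla\nabla U}{4E^2}=\begin{pmatrix}\sigma H\sigma&\Xi\\ \Xi&-H\end{pmatrix}.
\end{gather}
Here $\Xi=\diag(\xi_j)$, $\sigma=\diag(1,-1,-1)$ and
\begin{equation}
H=\begin{pmatrix}t&0&\frac t{\sqrt2}\\[2pt] 0&\frac1t&\frac1{\sqrt2\,t}\\[2pt] \frac t{\sqrt2}&\frac1{\sqrt2\,t}&c\end{pmatrix}.
\end{equation}
In particular $X\cdot\nabla x=-c$. The background velocity $\phi'$ has the components $X+2\Sigma\nabla x$ and $(6v-4\Sigma)/\sqrt6$. The second derivatives of $W$ are
\begin{align}
\e^{-4p}\nabla\nabla W&=\frac{\nabla\nabla U}{4E^2}-2(X\otimes\nabla x+\nabla x\otimes X)-4\Sigma\,\nabla x\otimes\nabla x+2\Sigma\,\nabla\nabla x\,,\nonumber\\
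\e^{-4p}\partial_p\nabla W&=4X-2(6v-4\Sigma)\nabla x\,,\qquad \e^{-4p}\partial_p^2W=12v-16\Sigma\,.
\end{align}
To obtain $\Nc$ we add $\phi'\otimes\phi'/\Sigma+\Sigma$. All the terms that contain $\nabla x$ cancel, leaving
\begin{equation}
\label{split}
\Nc=M+\frac{Y\otimes Y}\Sigma\,,\qquad M=B\oplus(\Sigma-6v)\,,\qquad Y=(X,\sqrt6\,v)\,,
\end{equation}
where
\begin{equation}
B=\begin{pmatrix}\sigma\Ac\sigma&\Xi\\ \Xi&-\Ac\end{pmatrix},\qquad \Ac=H-\Sigma\,.
\end{equation}

\paragraph{Boundary conditions} We will compare~(\ref{first}) with the system in which $\Nc$ is replaced by $M$. Both have a regular singular point at $\tau=0$. The residue of $\Ac$ has the eigenvalues $(-1,-1,2)$, and that of $\Sigma-6v$ is $-2$. The rank one term in~(\ref{split}) turns one eigenvalue $-2$ into $1$. Hence the exponents of both systems are $\pm1$ and $\pm2$.

At infinity $\Xi$ and $\rho$ vanish, $\Sigma-6v\to-\frac32$, and $\Ac\to\diag(-\frac12,\frac32,\frac12)$ in the basis~(\ref{basis}). The rank one term turns one eigenvalue $-\frac32$ into $\frac{11}6$. The growth rates of solutions are given by the limiting eigenvalues~\cite{Coppel}, so all of them have modulus at least $\frac12$.

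We call a solution admissible if it is $O(\tau)$ at the origin and decays at infinity. By the above, this is the same as being square integrable with the weight $\rho\,\d\tau$. \emph{It is enough to require that either $\alpha$ or $\beta$ be $O(\tau)$ at the origin and bounded at infinity.} Indeed, if one of them is $O(\tau)$, its Frobenius series shows that the other is bounded, and this excludes the negative exponents. If one of them is bounded at infinity, so is its derivative, because it solves a second order equation with bounded coefficients. The other is then $O(1/\rho)=O(\e^{\tau/3})$, which excludes the growing solutions. Since $\e^{3A/2}\propto\tau$ near the origin, the admissible solutions of~(\ref{first}) are exactly the glueballs of~\cite{BHM2}.

\section{Singlet glueballs}

\paragraph{Decoupling} The rank one term in~(\ref{split}) can be removed by a Darboux transformation. We need two identities,
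\begin{equation}
\label{ids}
(D-M)Y=(2c-\Sigma)Y\,,\qquad \frac{(\rho\Sigma)'}{\rho\Sigma}=4c-2\Sigma-\frac{|Y|^2}\Sigma\,.
\end{equation}
The $p$ component of the first one is $v'=(2c-6v)v$, which follows from the expression for $b''$. Its $s$ components state that $X_s'+HX_s=2cX_s$, and this holds for $X_s=-c\,\bfe_x+\bfe_y/(\sqrt2\sinh\tau)$. In terms of $\hat\xi=E\xi$, its $a$ components are
\begin{equation}
\hat\xi_1'=\frac{\hat\xi_1}{\sinh\tau}-t\hat\xi_3\,,\qquad
\hat\xi_2'=-\frac{\hat\xi_2}{\sinh\tau}+\frac{\hat\xi_3}t\,,\qquad
2\hat\xi_3'=\frac{\hat\xi_2}t-t\hat\xi_1\,,
\end{equation}
which follow from~(\ref{xi}). The second identity is a combination of $\rho'/\rho=2\Sigma-4v$ and the relation $W'=\e^{4p}|\phi'|^2$, which gives $\Sigma'=4\Sigma(c+v-\Sigma)-|Y|^2$.

Now set
\begin{equation}
\hat\alpha=\alpha+hY\,,\qquad h=\frac{Y\cdot\beta}{m\rho\Sigma}\,.
\end{equation}
The second equation in~(\ref{first}) becomes $(D+M)\beta=-m\rho\hat\alpha$. Together with~(\ref{ids}) it implies
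\begin{equation}
(Y\cdot\beta)'=(2c-\Sigma)\,Y\cdot\beta-m\rho\,Y\cdot\hat\alpha\,,\qquad h'+(2c-\Sigma)h=-\frac{Y\cdot\alpha}\Sigma\,.
\end{equation}
Therefore $(D-M)\hat\alpha=(D-\Nc)\alpha$, and~(\ref{first}) is equivalent to
\begin{equation}
\label{second}
(D-M)\hat\alpha=m\rho\,\beta\,,\qquad (D+M)\beta=-m\rho\,\hat\alpha\,.
\end{equation}
The map is invertible and leaves $\beta$ unchanged, so it preserves admissibility.

\paragraph{Vector multiplet} The $p$ component of~(\ref{second}) decouples. With the substitution $\hat\alpha_p=\psi\exp\int(\Sigma-6v)\,\d\tau$ it takes the form
\begin{equation}
\label{vector}
\psi''-\frac8{3b'}\,\psi'+\frac{m^2I}{K^2}\,\psi=0\,,\qquad \psi(0)=0\,,\quad |\psi(\infty)|<\infty\,.
\end{equation}
Its UV exponents are those of the multiplet that contains the vector of dimension 7. Following~\cite{GM09}, we refer to this tower as the vector multiplet.

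\paragraph{Scalar multiplets} On the remaining six components the matrix
\begin{equation}
J=\begin{pmatrix}0&-\sigma\\ \sigma&0\end{pmatrix},\qquad J^2=-1\,,
\end{equation}
commutes with $D$ and anticommutes with $B$. The combinations $\beta_\pm=\beta\pm J\hat\alpha$ then satisfy the separate equations $(D+B)\beta_\pm=\pm m\rho J\beta_\pm$. They differ only by the sign of $m$, so we keep the first one and allow $m$ to have either sign. Writing $\beta_+=(\sigma u,-w)$, where $u$ and $w$ have three components each, we find
\begin{equation}
\label{Dirac}
u'+\Ac u=m\rho\,w\,,\qquad -w'+\Ac w+Vu=m\rho\,u\,,
\end{equation}
with $V=2\,\diag(\xi_1,-\xi_2,-\xi_3)$. This problem is self-adjoint, so $m$ is real. We conclude that \emph{the massive $0^{++}$ spectrum, with multiplicities, consists of the eigenvalues of~(\ref{vector}) and the squares of the nonzero eigenvalues of~(\ref{Dirac}).} The sign $\eta$ of $m$ is an exact label of each state in the second group.

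Eliminating $w$ and setting $u=(E\sinh\tau)^{1/2}\chi$ gives
\begin{equation}
\label{pencil}
(-\partial_\tau+H)\,K^2\sinh^2\!\tau\,(\partial_\tau+H)\chi+2^{2/3}m\,\Vc\chi=m^2I\sinh^2\!\tau\,\chi\,,
\end{equation}
where $\Vc=E\sinh\tau\,V$. In the basis~(\ref{basis}), with $g=b'\sinh\tau/\sqrt2$,
\begin{equation}
\label{HV}
H=\begin{pmatrix}0&0&0\\ 0&2c&-\frac{\sqrt2}{\sinh\tau}\\[2pt] 0&-\frac{\sqrt2}{\sinh\tau}&c\end{pmatrix},\qquad
\Vc=\begin{pmatrix}0&b&g\\ b&0&g\\ g&g&b\end{pmatrix}.
\end{equation}
The warp factor $I$ appears only in the last term of~(\ref{pencil}). Without $\Vc$, the $\bfe_\Phi$ component would be the equation of the $2^{++}$ glueball.

\paragraph{Lightest state} The equation $\chi'+H\chi=0$ has the three solutions $\bfe_\Phi$, $X_s/\sinh^2\tau$ and
\begin{equation}
\chi_*=\bfe_x+b'X_s=\frac b{\sinh^2\tau}\,\bfe_x+\frac{b'}{\sqrt2\sinh\tau}\,\bfe_y\,.
\end{equation}
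The first gives a growing $u$ at infinity and the second is singular at the origin. Only $\chi_*$ is admissible, and we denote the corresponding $u$ by $u_*$. It satisfies
\begin{equation}
\label{quarter}
\int_0^\infty\!\chi_*\cdot\Vc\chi_*\,\d\tau=\frac14\int_0^\infty\!(b'^3)'\,\d\tau=\frac14\,,\qquad
\bfe_\Phi\cdot\Vc\chi_*=\sinh^2\!\tau\,|\chi_*|^2=\ell'\,.
\end{equation}

It follows that~(\ref{Dirac}) has no zero mode. One with $u=u_*$ would require $\int u_*\cdot Vu_*\,\d\tau=0$, in contradiction with~(\ref{quarter}). If $u=0$, then $w$ has a constant scalar product with each of the three solutions above. Admissibility at one end or the other makes all three products vanish, so $w=0$.

Consider next the quadratic form of~(\ref{pencil}),
\begin{equation}
q_m=\int_0^\infty\!\d\tau\left(K^2\sinh^2\!\tau\,|\chi'+H\chi|^2+2^{2/3}m\,\chi\cdot\Vc\chi-m^2I\sinh^2\!\tau\,|\chi|^2\right).
\end{equation}
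At each end of the interval $0<z<L$, the matrix $\Ac/\rho$ grows as the inverse distance, with coefficients of modulus at least one. By Hardy's inequality the form domain is $u\in H_0^1(0,L)$, and the $\Vc$ term is a compact perturbation. The lowest eigenvalue of $q_m$ is therefore discrete and continuous in $m$. At $m=0$ it is simple and equal to zero, and by~(\ref{quarter}) it is positive for small $m>0$. If $q_m$ is negative on some trial function with $m>0$, this eigenvalue must vanish at a smaller positive mass, which is then a glueball mass.

We take $\chi=\chi_*-2^{-2/3}mI\,\bfe_\Phi$. Using~(\ref{quarter}) and $K^2\sinh^2\!\tau\,I'=-2^{4/3}\ell$, the three terms of $q_m$ are
\begin{equation}
q_m=m^2P+\big(2^{-4/3}m-2m^2P\big)-\Big(m^2P+2^{-4/3}m^4\!\int_0^\infty\! I^3\sinh^2\!\tau\,\d\tau\Big),
\end{equation}
where
\begin{equation}
P=\int_0^\infty I\ell'\,\d\tau=4\int_0^\infty\frac{\ell^2\,\d\tau}{(\sinh2\tau-2\tau)^{2/3}}\,.
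\end{equation}
The sum is negative at $m=2^{-7/3}/P$. Hence there is a state with $\eta=+1$ and
\begin{equation}
\label{bound}
m<\frac{2^{-7/3}}P\,.
\end{equation}
The trial function $\chi_*$ alone would give twice this value.

The last integral appears in the warped metric of the conifold modulus, and it was evaluated in~\cite{DST} to be $0.093$. The bound is then $m<0.534$, or $m^2<0.268$ in the units of~\cite{BHM2}. Allowing for the rounding of $0.093$ raises this to $0.271$. The lowest scalar value $0.185$ of~\cite{BHM2} obeys the bound. The lowest value $0.273$ in the pseudoscalar list of~\cite{RF} does not. That list is therefore not the spectrum of the six scalar towers of~(\ref{BHM}), and the disagreement cannot be removed by correcting the scalar numerics.

\section{Heavy states}

From now on $m$ is positive and large, and the sign is accounted for by replacing $V$ with $\eta V$. The vector $\zeta=u+iw$ obeys
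\begin{equation}
\label{zeta}
\zeta'=-i\big(m\rho-\tfrac\eta2V\big)\zeta+\big(\tfrac{i\eta}2V-\Ac\big)\bar\zeta\,.
\end{equation}
Let $\Lambda=\ln m$ and $r=m(L-z)$. We will find the solutions admissible at each end and match them at $r=\Lambda$. By~(\ref{UV}), the region $1\le r\le\Lambda$ lies at $\tau=3\Lambda+O(\ln\Lambda)$.

\paragraph{Infrared solutions} For $\tau\le m^{-1/2}$ we keep only the pole of $\Ac/\rho$ at $z=0$. The omitted terms are bounded, so their effect is $O(m^{-1/2})$. The regular solutions are spherical Bessel waves with $l=0,0,2$, all of which behave as $u\propto\sin mz$, $w\propto\cos mz$ at large $mz$.

For larger $\tau$ we write $\zeta=\e^{-imz}\Omega\tilde\zeta$, where
\begin{equation}
\Omega=\diag\big(\e^{i\eta\theta_1},\e^{-i\eta\theta_2},\e^{-i\eta\theta_3}\big)\,,\qquad \theta_j=\int_0^\tau\xi_j\,\d\tau\,.
\end{equation}
Then $\tilde\zeta'=\e^{2imz}\Gamma\bar{\tilde\zeta}$, with $\Gamma=O(1+1/\tau)$ and $\Gamma'=O(1+1/\tau^2)$. One integration by parts bounds the relative change of $\tilde\zeta$ by a constant times
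\begin{equation}
\sup\frac{|\Gamma|}{m\rho}+\frac1m\int\Big(\big|(\Gamma/\rho)'\big|+\frac{|\Gamma|^2}\rho\Big)\d\tau=O(m^{-1/2})+O(1/\Lambda)\,,
\end{equation}
where we used $m\rho\simeq\Lambda/3$ at the matching point. To this accuracy the regular solutions fill the subspace
\begin{equation}
\label{IR}
\zeta\in i\,\e^{-imz}\,\Omega\,\mathbb R^3\,.
\end{equation}

By~(\ref{xi}), $\theta_1=\Theta+\theta_3$ and $\theta_2=\Theta-\theta_3$, with $\Theta=\int_0^\tau b'\d\tau/(2E)$. The phase $\theta_3$ converges exponentially to a constant $\theta$, while $\Theta$ grows without bound:
\begin{equation}
\label{theta}
\theta=\int_0^\infty\frac{b\,\d\tau}{2E\sinh\tau}\,,\qquad \Theta=\sqrt{8\tau/3}+\Theta_0+O(\tau^{-1/2})\,.
\end{equation}
The second relation defines the constant $\Theta_0$.

\paragraph{Ultraviolet solutions} For $r\le\Lambda$ we have $\rho/(L-z)=\frac13+O(1/\Lambda)$. In the basis~(\ref{basis}) the system is
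\begin{equation}
\label{Bessel}
\frac{\d u}{\d r}=\frac\kappa r\,u-w\,,\qquad \frac{\d w}{\d r}=-\frac\kappa r\,w+u-\frac{3\eta}r\,Vu\,,\qquad \kappa=\diag\big({-\tfrac32},\tfrac92,\tfrac32\big)\,,
\end{equation}
up to terms $O(1/(r\Lambda))$ in the coefficients. The entries $V_{\Phi y}=V_{xy}\simeq1/(\sqrt2E)$ and their transposes are $O(\Lambda^{-1/2})$. The other entries of $V$ are exponentially small in $\tau$.

For $V=0$ the admissible solutions in the three channels are
\begin{equation}
\label{modes}
(u_\Phi,u_x,u_y)=\sqrt{\pi r/2}\,\big(J_2(r),\,-J_4(r),\,J_1(r)\big)\,.
\end{equation}
At large $r$ they have $\zeta=\e^{i(r+3\pi/4)}$ times $1$, $1$ and $i$ respectively, with errors $O(1/r)$.

First order perturbation theory in $V$ is accurate to $O(\ln^2\!\Lambda/\Lambda)$. To see this, consider first $r\le1$. In the variable $\ln r$ the unperturbed system has an exponential dichotomy, and the perturbation is uniformly $O(\Lambda^{-1/2})$. The decaying subspace is then given by a convergent series in the perturbation~\cite{Coppel}. For $1\le r\le\Lambda$ the unperturbed evolution is bounded, and the integral of the perturbation is $O(\Lambda^{-1/2}\ln\Lambda)$.

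The perturbation adds irregular solutions, whose $\zeta$ is $i$ times that of the regular ones at large $r$. Their coefficients follow by integrating the derivative of the Wronskian with~(\ref{modes}):
\begin{equation}
\zeta\in\e^{i(r+3\pi/4)}\,\diag(1,1,i)\,(1+iZ)\,\mathbb R^3\,,\qquad
Z_{ij}=-3\eta\int_0^\infty u_iV_{ij}u_j\,\frac{\d r}r\,.
\end{equation}
Within the stated accuracy we have extended the oscillating integral to infinity, and we may evaluate $V$ at $r=1$. Since $\int_0^\infty J_2J_1\,\d r=-\int_0^\infty J_4J_1\,\d r=\frac12$~\cite{GR}, the nonzero entries of the symmetric matrix $Z$ are
\begin{equation}
Z_{\Phi y}=Z_{xy}=-\frac{\eta\delta}{\sqrt2}\,,\qquad \delta=\frac{3\pi}{4E}\simeq\frac\pi{\sqrt{2\Lambda}}\,.
\end{equation}
Returning to the components $j=1,2,3$, the subspace is
\begin{equation}
\label{UVspace}
\zeta=\e^{i(r+3\pi/4)}\big(\omega+\eta\delta\,\bar\omega,\ \ \bar\omega-\eta\delta\,\omega,\ \ d\,\big)\,,\qquad \omega\in\mathbb C\,,\quad d\in\mathbb R\,.
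\end{equation}

\paragraph{Quantization} We now require~(\ref{IR}) and~(\ref{UVspace}) to intersect. The third component separates and gives $mL+\frac\pi4+\eta\theta\equiv0$ modulo $\pi$. With $\gamma=\arg\omega$, the first two give, up to $O(\delta^2)$,
\begin{equation}
-mL-\frac\pi4+\eta\theta\pm\eta\Theta\equiv\pm\gamma-\eta\delta\sin2\gamma\pmod\pi\,.
\end{equation}
The difference of these conditions fixes $\gamma=\eta\Theta$ or $\gamma=\eta\Theta+\frac\pi2$. The three possibilities, modulo $\pi$, are thus
\begin{equation}
\label{mod}
mL\equiv\frac{3\pi}4-\eta\theta\,,\qquad \frac{3\pi}4+\eta\theta+\delta\sin2\Theta\,,\qquad \frac\pi4+\eta\theta-\delta\sin2\Theta\,.
\end{equation}
The large phase $\Theta$ has canceled at leading order and remains only in the correction.

Each solution of~(\ref{mod}) corresponds to exactly one level, even if two of them nearly coincide. The Wronskian ${\rm Im}\,\bar\zeta_1\cdot\zeta_2$ vanishes on each of the two exact subspaces. Each can therefore be written as $\zeta=S\bar\zeta$ with a symmetric unitary matrix $S$. The dimension of their intersection is the multiplicity of the eigenvalue $1$ of $S_{\rm UV}S_{\rm IR}^{-1}$. The eigenphases of this unitary matrix differ from their approximate values by $O(\ln^2\!\Lambda/\Lambda)$, regardless of degeneracy. They also cross multiples of $2\pi$ in one direction only. This follows by differentiating~(\ref{Dirac}) with respect to $m$, which shows that the rate of crossing is proportional to $\int\rho|\zeta|^2\d\tau>0$.

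\paragraph{Counting of levels} It remains to fix the integer parts in~(\ref{mod}). We do this by two deformations of the problem. The above estimates are uniform under both, and the admissible subspaces vary continuously. The difference between the true number of levels below a large mass and the number given by~(\ref{mod}) can then change only when an eigenvalue passes through zero.

First we replace $V$ by $\lambda V$ with $0\le\lambda\le1$, which multiplies $\theta$, $\Theta$ and $\delta$ by $\lambda$. For $\lambda>0$ there is no zero mode, by the argument given after~(\ref{quarter}). At $\lambda=0$ the spectrum is symmetric under $m\to-m$ and has the single zero mode $u_*$. By~(\ref{quarter}) this mode moves to positive mass when $\lambda$ is turned on.

Next, at $\lambda=0$, we deform $\Ac$ while keeping its UV limit and the eigenvalues of its residue at the origin. The spectrum stays symmetric, so it suffices to follow the total number of levels of both signs. The deformation ends at three decoupled channels with
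\begin{equation}
\frac\Ac\rho=\frac\pi{2L}\Big(\kappa_0\cot\frac{\pi z}{2L}+\kappa\tan\frac{\pi z}{2L}\Big)\,,\quad
(\kappa_0,\kappa)=\big({-1},{-\tfrac32}\big),\ \big(2,\tfrac92\big),\ \big({-1},\tfrac32\big)\,.
\end{equation}
In each channel $u$ solves a P\"oschl-Teller problem~\cite{CKS}, with
\begin{equation}
\label{PTspec}
\Big(\frac{2mL}\pi\Big)^2=\Big(2k+1+\big|\kappa_0+\tfrac12\big|+\big|\kappa-\tfrac12\big|\Big)^2-(\kappa_0-\kappa)^2\,,\quad k=0,1,\dots
\end{equation}
There is again one zero mode, in the third channel. The positive values of $mL/\pi$ approach $n+\frac34$, $n+\frac{11}4$ and $n+\frac54$, with $n=1,2,\dots$. At large mass this is the same count as for $n+\frac74$, $n+\frac74$ and $n+\frac54$.

The $p$ component of~(\ref{second}) is a one-channel problem of the same type, with $V=0$ and $(\kappa_0,\kappa)=(-2,-\frac92)$. It has no zero mode, and~(\ref{PTspec}) gives $n+\frac{11}4$.

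\paragraph{Mass formulas} We can now state the result. Apart from one additional state with $\eta=+1$, the $0^{++}$ glueballs form seven towers, labeled by $n=1,2,\dots$, with the masses
\begin{align}
Lm_n^{{\rm I},\eta}&=\pi\big(n+\tfrac74\big)-\eta\theta\,,\label{tI}\\
Lm_n^{{\rm II},\eta}&=\pi\big(n+\tfrac74\big)+\eta\theta+\varepsilon_n\,,\label{tII}\\
Lm_n^{{\rm III},\eta}&=\pi\big(n+\tfrac54\big)+\eta\theta-\varepsilon_n\,,\label{tIII}\\
Lm_n^{\rm vector}&=\pi\big(n+\tfrac{11}4\big)\,.\label{tV}
\end{align}
These hold at large $n$ with errors $O\big((\ln\ln n)^2/\ln n\big)$. The constants $\theta$ and $\Theta_0$ are defined in~(\ref{theta}), and
\begin{equation}
\varepsilon_n=\frac\pi{\sqrt{2\ln n}}\,\sin\big(4\sqrt{2\ln n}+2\Theta_0\big)\,.
\end{equation}
Here we have inserted $\tau=3\ln n+O(\ln\ln n)$ in $\delta\sin2\Theta$. The amplitude of $\varepsilon_n$ is asymptotically larger than the error.

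\section{Summary}

We have separated the singlet $0^{++}$ spectrum of the KS theory into its seven towers. The division into the vector multiplet and the two groups $\eta=\pm1$ is exact at every mass. Within each group the three towers are distinguished by~(\ref{tI})--(\ref{tIII}). There is one level beyond this pattern, which descends from the zero mode $\chi_*$, and the lightest state with $\eta=+1$ obeys~(\ref{bound}).

Gordeli and Melnikov suspected that some scalar towers depart from the quadratic law~\cite{GM13}. This is the case for the four towers II and III, where $m_n^2$ contains an oscillating term of size $n/\sqrt{\ln n}$. Its origin is the cascade. The mixing $\xi_1+\xi_2$ falls off only as $\tau^{-1/2}$, so the phase $\Theta$ never settles.

The same phase bears on the assignment of operators. The channels $\bfe_\Phi$ and $\bfe_y$ belong to the two multiplets with scalar dimensions $3$ and $4$, and $\bfe_x$ belongs to the multiplet with dimensions $6$, $7$ and $8$. Provided $\theta$ is not a multiple of $\pi/4$, the three values~(\ref{mod}) stay apart, and~(\ref{UVspace}) determines the eigenvectors as well. The squared amplitudes of the three channels $(\Phi,x,y)$ then approach
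\begin{equation}
\big(\tfrac12,\tfrac12,0\big)\,,\qquad
\big(\tfrac12\cos^2\Theta,\tfrac12\cos^2\Theta,\sin^2\Theta\big)\,,\qquad
\big(\tfrac12\sin^2\Theta,\tfrac12\sin^2\Theta,\cos^2\Theta\big)
\end{equation}
for the towers I, II and III. In that case none of the six towers belongs to a single operator, even at large $n$.

A rough evaluation of the integrals by hand, which is not used in the derivations, gives $L\approx5.84$ and $\theta\approx0.85$. This value of $\theta$ meets the condition above, and $(\pi/L)^2\approx0.29$ agrees with the leading coefficient of the $2^{++}$ fit in~\cite{GM13}. Levels 49 to 54 of the six towers of~\cite{BHM2}, as tabulated in~\cite{RF}, have an average $Lm/\pi\approx10.6$. Our formulas give $10.4$, with the oscillating terms canceling over a period. At this mass the $2^{++}$ fit exceeds its own limit $n+\frac34$ by about the same amount.

The approach to the asymptotic formulas is logarithmic, so they should not be used to predict individual light masses. Those can be computed from~(\ref{pencil}), separately for each sign. We have not derived the pseudoscalar equations, and so have not located the source of the disagreement found in~\cite{MR,RF}. It would be useful to reduce those equations to the form~(\ref{Dirac}), as supersymmetry suggests should be possible.

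\end{document}
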